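\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SN}{\mathfrak{S}}
\newcommand{\DN}{\mathfrak{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Brown representability in the proper category and the continuum
hypothesis\footnotetext{2020 \textit{Mathematics Subject Classification}:
55P57, 55N20, 03E50.
\vskip 4pt
\textit{Keywords}: Proper homotopy, exterior space, cohomology with compact
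supports, Brown representability, continuum hypothesis.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohomology with compact supports of based, countable, locally finite, finite
dimensional complexes is known to be represented by an exterior space which
need not belong to the proper category. We show that, for coefficients of
non-measurable cardinality, it is represented on all second countable locally
compact Hausdorff spaces by proper homotopy classes of maps into a locally
compact Hausdorff space. We also settle the general problem: Brown
representability for all half-exact group-valued functors on the proper
homotopy category, either of these spaces or of the above complexes, is
equivalent to the continuum hypothesis. For group-valued functors on all
exterior CW-complexes we prove Brown's theorem outright, with no need of base
rays or connectivity.
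\end{abstract}

\section*{Introduction}

A cohomological invariant of proper homotopy is best understood when its
elements can be viewed as homotopy classes of maps into a single space. Brown's
construction of such a space \cite{Br} uses infinite colimits, and these are
not available for proper maps. For this reason Garc\'{\i}a-Calcines,
Garc\'{\i}a-D\'{\i}az and Murillo \cite{GGM} regarded a representability theorem
in the proper category as seemingly out of reach, and moved to the larger
category of exterior spaces. They proved that exterior cohomology is
representable on based exterior CW-complexes \cite[Thm.~0.1]{GGM}. They deduced
that cohomology with compact supports is represented, on countable, locally
finite, finite dimensional relative CW-complexes $(X,\R_+)$, by an exterior
space which in general is not an object of the proper category
\cite[Thm.~0.2]{GGM}. The same method later classified fibrations over e-path
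connected complexes \cite{GGM2}.

In this paper we determine how far these two theorems extend: to other
functors, to other spaces, and to classifying spaces in the proper category
itself.

Throughout, $B$ is either $\emptyset$ or $\R_+=[0,\infty)$, and spaces, maps and
homotopies are taken under $B$. Thus every statement has a free and a based
version. We write $\CW^B$ for the category of exterior CW-complexes, $\CW^B_f$
for that of countable, locally finite, finite dimensional complexes, and $\LC^B$
for that of second countable locally compact Hausdorff spaces. In the last two,
maps and homotopies are proper (see the next section for precise definitions).
Our first result concerns the exterior category.

\begin{theorem}\label{exterior}
Let $H$ be a contravariant functor from $\Ho\CW^B$ to groups which satisfies
the wedge and Mayer--Vietoris axioms. Then there are an exterior CW-complex
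$K$, unique up to homotopy equivalence, and an element $u\in H(K)$ such that
$$T_u\colon[X,K]^B\longrightarrow H(X),\qquad T_u[f]=f^*u,$$
is a bijection for every $X\in\CW^B$.
\end{theorem}

Exterior cohomology is one such functor. The arguments in \cite{GGM,GGM2} rest
on the Whitehead theorem for e-path connected complexes. Here the group
structure takes the place of connectivity, and neither $X$ nor $K$ is
restricted to having one component or one end.

Next we bring the classifying space back into the proper category. At the same
time we remove the cell structure and the bound on the dimension. By $H^*_c$ we
mean \v Cech cohomology with compact supports. A cardinal is
\emph{non-measurable} if it is smaller than every measurable cardinal.

\begin{theorem}\label{compact}
Let $n\ge0$ and let $G$ be an abelian group of non-measurable cardinality.
There is a locally compact Hausdorff space $L$ under $B$ and a natural bijection
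$$[X,L]^B\cong H^n_c(X;G),\qquad X\in\LC^B,$$
where the left side consists of proper homotopy classes of proper maps.

If a measurable cardinal exists, there is an abelian group $G$ such that, for
$n\ge1$, no locally compact Hausdorff space represents $H^n_c(-;G)$, even on
$\CW_f^B$.
\end{theorem}

A true Brown theorem for the proper category should apply to any functor which
is given only on that category and is \emph{half-exact}, that is, satisfies the
finite wedge and Mayer--Vietoris axioms. Our main result says exactly when such
a theorem holds.

\begin{theorem}\label{main}
Let $\CC$ be either $\CW^B_f$ or $\LC^B$. The following are equivalent:
\begin{enumerate}
\item[(i)] The continuum hypothesis, $2^{\aleph_0}=\aleph_1$.
\item[(ii)] Every half-exact group-valued functor on $\Ho\CC$ is naturally
isomorphic to $[-,K]^B$ for some exterior space $K$.
\item[(iii)] Every such functor whose values have non-measurable cardinality is
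naturally isomorphic to $[-,L]^B$ for some locally compact Hausdorff space $L$.
\end{enumerate}
If they hold and $\CC=\CW^B_f$, then $K$ can be chosen to be an exterior
CW-complex. If they fail, there is a cohomology theory $h^*$ on $\CC$, with
groups of cardinality at most $2^{\aleph_0}$, such that no $h^k$, $k\ge1$, is
represented by any exterior space.
\end{theorem}

Hence Brown representability in the proper category can be neither proved nor
refuted in ZFC. By Theorems \ref{compact} and \ref{main}, statement (iii) with
no restriction on the values holds if and only if the continuum hypothesis
holds and there is no measurable cardinal. In both theorems representability
refers to the underlying set-valued functor, and no uniqueness of the
classifying space is asserted.

The model for Theorem \ref{main} is Adams' theorem on group-valued functors on
finite complexes \cite{Ad}, and we adapt his inverse limit argument. For
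triangulated categories, positive results under bounds on the pure global
dimension are due to Neeman \cite{Ne} and Beligiannis \cite{Be}. Christensen,
Keller and Neeman \cite{CKN} found the first counterexamples, and their work
shows that the corresponding statement for the derived category of
$\mathbb{C}\langle x,y\rangle$ is equivalent to the continuum hypothesis. Our
counterexample is obtained differently. It combines a Bockstein with
Kuratowski's free set theorem \cite{Ku}, which is used as in Wehrung's approach
to lifting problems in lattice theory, see \cite{GW}. The use of Stone--\v Cech
compactifications, of the long line, and of measurable cardinals as an
obstruction comes from the work of Keesling and Rudyak \cite{KR} and
Prze\'zdziecki \cite{Pr} on fundamental groups of compact spaces.

Section 1 fixes notation and introduces block complexes. Theorems
\ref{exterior}, \ref{compact} and \ref{main} are proved in Sections 2, 3 and 4
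respectively.

\section{Exterior spaces and block complexes}

For the facts on exterior spaces recalled here see \cite{GGH},
\cite[\S\S1,2]{GGM} and the references given there.

An \emph{exterior space} is a space with a filter of open sets, called exterior
sets. A continuous map is \emph{exterior} if preimages of exterior sets are
exterior. The resulting category is cocomplete, and its cylinder functor
preserves colimits. The \emph{Alexandroff construction} $X^\infty$ is the
pointed space $X\sqcup\{\infty\}$ whose open sets are those of $X$ and the sets
$E\cup\{\infty\}$ with $E$ exterior. A function $f\colon X\to Y$ is exterior if
and only if $f^\infty$ is continuous. The functor $(-)^\infty$ preserves
colimits and takes cylinders to reduced cylinders.

In a locally compact Hausdorff space the exterior sets will always be the
complements of the compact sets. Then $X^\infty$ is the one-point
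compactification, and exterior maps and homotopies between such spaces are the
proper ones. Such a space is second countable if and only if $X^\infty$ is
metrizable. For each locally compact Hausdorff $A$ and exterior $Z$ there is a
space $Z^A$ such that maps $S\to Z^A$, with $S$ a finite complex, correspond to
exterior maps $A\times S\to Z$.

We denote by $\vee$ the coproduct under $B$, by $IX$ the cylinder of $X$
relative to $B$, and by $[X,K]^B$ the set of exterior homotopy classes under
$B$. Free classes are a special case of these, since $[X,K]=[X\sqcup B,K]^B$.

The objects of $\LC^B$ are the second countable locally compact Hausdorff
spaces containing $B$ as a closed subspace. Those of $\CW^B$ are built from
$B$, skeleton by skeleton, by attaching cells $(\DN^k,\SN^{k-1})$ of the form
$(D^k,S^{k-1})$ or $(\N\times D^k,\N\times S^{k-1})$ along exterior maps.
Homotopy extension and cellular approximation hold for them. Those with
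finitely many cells are precisely the countable, locally finite, finite
dimensional relative CW-complexes $(X,B)$, and they form $\CW_f^B\subset\LC^B$.
Put $\cc=2^{\aleph_0}$. Compact metrizable spaces embed in the Hilbert cube
$I^\omega$, so $\LC^B$ has at most $\cc$ isomorphism classes of objects, with at
most $\cc$ maps between any two objects.

In $\CW^B$ and $\CW^B_f$, a \emph{pair} $(D,A)$ is a complex with a subcomplex,
and a map is \emph{admissible} if it is cellular. In $\LC^B$, a pair is a closed
inclusion $A\subset D$ with the exterior homotopy extension property under $B$,
and all maps are admissible. In every case $(X,B)$ and $(IX,X\vee X)$ are pairs,
and pairs are closed under composition and under pushout along admissible maps.

\begin{definition}
Let $H$ be a contravariant functor from the homotopy category of one of these
categories to groups, not necessarily abelian. It satisfies the \emph{wedge
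axiom} if $H(\bigvee_iX_i)\to\prod_iH(X_i)$ is always bijective. It satisfies the
\emph{Mayer--Vietoris axiom} if
$$H(Y\cup_\varphi D)\longrightarrow H(Y)\times_{H(A)}H(D)$$
is onto for every pair $(D,A)$ and every admissible $\varphi\colon A\to Y$. It is
\emph{half-exact} if it satisfies the latter axiom, and the former for finite
wedges. In particular $H(B)$ is then trivial.
\end{definition}

\begin{lemma}\label{ray}
Let $A$ be closed in a second countable locally compact Hausdorff space $X$.
Every proper map $r\colon A\to\R_+$ has a proper extension to $X$, unique up to
proper homotopy relative to $A$.
\end{lemma}

\begin{proof}
Extend $1/(1+r)\colon A^\infty\to[0,1]$ to $g\colon X^\infty\to[0,1]$, and let $d$
be a metric on $X^\infty$. The function $g'=\min\{1,g+d(-,A^\infty)\}$ vanishes
only at $\infty$, so $1/g'-1$ is a proper extension. The linear homotopy between
two proper maps to $\R_+$ is proper.
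\end{proof}

From now on $\CC$ stands for $\CW_f^B$ or $\LC^B$.

\begin{definition}
A \emph{block complex} is an exterior space $K$ obtained from $B$ by attaching a
well ordered family of pairs $(D_e,A_e)$ of $\CC$, its \emph{blocks}, as follows.
Each index $e$ comes with a finite set $c(e)$ of earlier indices, its
\emph{carrier}, such that $c(e')\subset c(e)$ for all $e'\in c(e)$. The block $e$
is attached along an admissible map $A_e\to K_{c(e)}$. Here, for a set of indices
$S$ containing the carriers of its elements, the \emph{subcomplex} $K_S$ is
obtained by attaching only the blocks in $S$. It is \emph{finite} if $S$ is.
\end{definition}

The finite subcomplexes form a directed family of objects of $\CC$, and the
inclusions among them are pairs. If $\CC=\CW_f^B$, a block complex is an
exterior CW-complex.

Call a topological space $Y$ \emph{layered} if it is the colimit of a sequence
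$\emptyset=Y^{-1}\subset Y^0\subset\cdots$ in which $Y^m$ is obtained from
$Y^{m-1}$ by attaching a family of compact Hausdorff spaces $D$, the
\emph{pieces}, along maps defined on closed subsets $A\subset D$. The \emph{open
pieces} $D\setminus A$ partition $Y$. As for CW-complexes, Tietze's theorem shows
that $Y$ is normal and Hausdorff. By induction on $m$, a set with at most one
point in each open piece is closed. Hence a compact subset of $Y$ meets only
finitely many open pieces.

If $K$ is an exterior CW-complex, then $K^\infty$ is layered. The same holds for a
block complex: start with $B^\infty$ and attach the spaces $D_e^\infty$ in order of
increasing $|c(e)|$. It follows that maps and homotopies from an object of $\LC^B$
into $K$ factor through finite subcomplexes.

Finally, a set has non-measurable cardinality if and only if it carries no
countably complete non-principal ultrafilter. These cardinals include $\aleph_0$
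and are closed under exponentiation and under sums indexed by non-measurable
sets \cite[Ch.~12]{GJ}.

\section{Brown representability in the exterior category}

Let $H$ be as in Theorem \ref{exterior}. Say that $(K,u)$, with $K\in\CW^B$ and
$u\in H(K)$, is \emph{universal} if $T_u$ is bijective on $\CW^B_f$. The first step
is Brown's construction \cite{Br}.

\begin{lemma}\label{brown}
Given $Y\in\CW^B$ and $y\in H(Y)$, there is a universal $(K,u)$ with $Y$ a
subcomplex of $K$ and $u|_Y=y$. If $Y=B$, we may assume that
$|K|\le\cc\cdot\sup\{|H(X)|:X\in\CW_f^B\}$.
\end{lemma}

\begin{proof}
Let $X$ range over a set of representatives of the finite complexes. Let $K_0$ be
the wedge of $Y$ and of one copy of $X$ for each $x\in H(X)$, with the evident
class $u_0$. Obtain $K_{m+1}$ from $K_m$ by attaching $IX$ along each pair of
cellular maps $f,g\colon X\to K_m$ with $f^*u_m=g^*u_m$. By the two axioms, $u_m$
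extends to a class $u_{m+1}$. Applied to the even and odd parts of the telescope
of the $K_m$, the axioms give a class on the telescope restricting to every $u_m$.
By homotopy extension there is a map from $K=\bigcup K_m$ to the telescope which
on each $K_m$ is homotopic to the inclusion. We thus get $u\in H(K)$ extending all
the $u_m$. A map from a finite complex to $K$ factors through some $K_m$, so
$(K,u)$ is universal. Such a map even factors through a finite subcomplex, which
gives the bound on $|K|$.
\end{proof}

The next lemma is where the group structure is needed. For Brown's construction
with free homotopy classes of ordinary spaces, compare \cite{He,MMS}.

\begin{lemma}\label{whitehead}
Let $(K,u)$ and $(K',u')$ be universal, with $K$ a subcomplex of $K'$ and
$u'|_K=u$. Then $K$ is an exterior strong deformation retract of $K'$.
\end{lemma}

\begin{proof}
For $X\in\CW_f^\emptyset$ we have natural bijections
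$[X,K]\cong[X,K']\cong H(X\sqcup B)$. Fix a cell $(D,A)=(\DN^k,\SN^{k-1})$ and put
$\Omega=K^A$, $\Omega'=(K')^A$. Taking $X=A\times S$ for an ordinary finite complex
$S$, we see that $[S,\Omega]\to[S,\Omega']$ is bijective and that these sets of free
classes are groups, naturally in $S$. By naturality the neutral element is the
class of a constant map.

We claim that all fundamental groups of $\Omega'$ are abelian. The restriction
$$[S^1\vee S^1,\Omega']\longrightarrow[S^1,\Omega']\times[S^1,\Omega'],$$
where the wedge is the ordinary one, is a homomorphism. Its kernel is trivial,
because a freely nullhomotopic loop is trivial in the fundamental group. So it is
injective. For $a,b\in\pi_1(\Omega',\omega)$ the maps $(a,a)$ and $(a,bab^{-1})$ have
the same restrictions, and are therefore freely homotopic. This means that
$gag^{-1}=a$ and $gag^{-1}=bab^{-1}$ for some $g$, which proves the claim.

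Thus $\Omega\to\Omega'$ is bijective on path components and, since conjugate elements
of the fundamental groups of $\Omega'$ are equal, surjective on fundamental groups at
every base point. Hence a path in $\Omega'$ with ends in $\Omega$ is homotopic, relative
to its ends, to a path in $\Omega$.

Now let $f\colon(D,A)\to(K',K)$ be exterior. There is a homotopy from $f$ to a map
$g\colon D\to K$. Its restriction to $A$ is a path in $\Omega'$ which is homotopic to a
path $\gamma$ in $\Omega$. Extend $\gamma^{-1}$ to a homotopy of $g$ in $K$ and
concatenate. The result is a homotopy from $f$ to a map into $K$ whose restriction to
$A$ is a nullhomotopic loop in $\Omega'$. By homotopy extension for
$(D\times I,D\times\partial I\cup A\times I)$, it can be replaced by a homotopy relative
to $A$. The usual induction over the skeleta of $(K',K)$ now gives the deformation. It
is exterior because it is so on each cell.
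\end{proof}

\begin{proof}[Proof of Theorem \ref{exterior}]
Let $(K,u)$ be universal and $X\in\CW^B$. Given $x\in H(X)$, embed $X\vee K$, with the
class $(x,u)$, in a universal $(K',u')$. The retraction $\rho\colon K'\to K$ of Lemma
\ref{whitehead} satisfies $\rho^*u=u'$, so $T_u[\rho|_X]=x$.

Next let $f,g\colon X\to K$ be cellular with $f^*u=g^*u$. Then $u$ extends to
$K\cup_{(f,g)}IX$. Embed this complex in a universal one and retract onto $K$. This
gives a homotopy from $f$ to $g$. Uniqueness follows from the Yoneda lemma.
\end{proof}

\begin{remark}
Exterior cohomology satisfies both axioms by \cite[Lemmas 3.2, 3.3]{GGM}. The space $K$
is e-path connected exactly when $H(\N\sqcup B)$ is trivial. For ordinary cohomology
with non-zero coefficients this is so in positive degrees, but not in degree $0$.
\end{remark}

\section{Locally compact classifying spaces}

Keesling and Rudyak \cite{KR} showed that a path connected paracompact space of
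non-measurable cardinality is a path component of its Stone--\v Cech compactification.
Our test spaces need not be locally connected, so we need a statement about sequences
instead of paths.

\begin{lemma}\label{beta}
Let $Y$ be a layered space of non-measurable cardinality. Then both $Y$ and
$\beta Y\setminus Y$ are sequentially closed in $\beta Y$.
\end{lemma}

\begin{proof}
Suppose that a sequence of distinct points of $Y$ converges to a point outside $Y$. Its
even and its odd terms form disjoint closed subsets of $Y$ whose closures in $\beta Y$
meet. This contradicts normality.

Suppose now that $y_n\in\beta Y\setminus Y$ converge to $x\in Y$. After passing to a
subsequence, we shall find closed subsets $Z_n$ of $Y$ such that $x\notin Z_n$,
$y_n\in\overline{Z_n}$, and each open piece meets only finitely many $Z_n$. The image of
each piece then meets only finitely many $Z_n$, so $Z=\bigcup Z_n$ is closed in $Y$. But
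$x\in\overline Z\setminus Z$, a contradiction.

Choose closed neighborhoods $V_n$ of $y_n$ in $\beta Y$ which miss $x$. If infinitely many
$y_n$ lie in no $\overline{Y^m}$, keep only these, shrink $V_n$ so that it misses $Y^n$,
and put $Z_n=V_n\cap Y$.

Otherwise we may assume that $y_n\in\overline{Y^{m_n}}\setminus\overline{Y^{m_n-1}}$ and
that $V_n$ misses $Y^{m_n-1}$. Take an ultrafilter on the set $V_n\cap Y^{m_n}$ converging
to $y_n$, and let $\U_n$ be its image on the set $\Lambda$ of non-empty open pieces. It is
not principal, as otherwise $y_n$ would lie in the compact image of a piece.

Along a subsequence there are $S_n\in\U_n$ such that no element of $\Lambda$ belongs to
infinitely many $S_n$. Indeed, if one ultrafilter occurs infinitely often, use a decreasing
sequence of its members with empty intersection, which exists since $\Lambda$ is
non-measurable. If infinitely many distinct ultrafilters occur, split $\Lambda$ into two
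sets, one belonging to at least one of them and the other to infinitely many. Repeating
this inside the second set produces pairwise disjoint $S_n$.

Let $Z_n$ be the part of $V_n\cap Y^{m_n}$ lying in the open pieces of $S_n$. It misses
$Y^{m_n-1}$, and its preimage in a piece of level $m_n$ is either empty or the preimage of
$V_n$. So it is closed. It belongs to the chosen ultrafilter, so $y_n\in\overline{Z_n}$.
\end{proof}

\begin{theorem}\label{realization}
Let $K$ be an exterior CW-complex or a block complex, of non-measurable cardinality. There
are a locally compact Hausdorff space $L$ and an exterior map $i\colon K\to L$ such that
$i_*\colon[X,K]^B\to[X,L]^B$ is bijective for every $X\in\LC^B$.
\end{theorem}

\begin{proof}
We may assume that there is a point $k_0\in K\setminus B$. We define an increasing chain of
compact Hausdorff spaces $C_\alpha=\beta Y_\alpha$, $\alpha<\omega_1$, containing
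$K^\infty$, and we write
$$J_\alpha=(C_\alpha\setminus K^\infty)\cup\{k_0\}.$$
Let $Y_0=K^\infty$. Obtain $Y_{\alpha+1}$ from $C_\alpha$ by attaching a copy of $I^\omega$
along each map from a closed subset of $I^\omega$ to $J_\alpha$. For a limit ordinal
$\alpha$, let $Y_\alpha$ be the colimit of the earlier $C_\gamma$. Each $Y_\alpha$ is layered
(at limits, use a cofinal sequence) and has non-measurable cardinality. The following hold.
\begin{enumerate}
\item[(a)] A map into $J_\alpha$ from a closed subset of a compact metrizable space extends to
a map of the whole space into $J_{\alpha+1}$.
\item[(b)] $K^\infty$ and $J_\alpha$ are sequentially closed in $C_\alpha$.
\end{enumerate}
Property (a) follows by embedding the space in $I^\omega$. By Lemma \ref{beta}, $K^\infty$ is
sequentially closed in $C_0$, which is closed in $C_\alpha$. For the rest of (b), suppose that a
sequence in $C_\alpha\setminus K^\infty$ converges to $x\in K^\infty\setminus\{k_0\}$, with
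$\alpha$ minimal. By Lemma \ref{beta} we may assume that it lies in $Y_\alpha$. Then
$\alpha\ne0$, and the sequence meets finitely many open pieces of $Y_\alpha$. So a subsequence
lies in an earlier $C_\gamma$ or in the image of a single attached cube. The first case
contradicts minimality. The second is impossible because that image is compact and misses $x$.

Put $M_\alpha=C_\alpha\setminus\{\infty\}$, so that $M_\alpha^\infty=C_\alpha$. Let
$\mathbb{L}=\omega_1\times[0,1)$ be the long ray, with the lexicographic order topology. We
identify $\alpha$ with $(\alpha,0)$ and write $\lfloor t\rfloor$ for the first coordinate of $t$.
Each interval $[0,\alpha]$ with $\alpha>0$ is order isomorphic to $[0,1]$. Define
$$L=\{(x,t):t\in\mathbb{L},\ x\in M_{\lfloor t\rfloor}\},\qquad i(x)=(x,0).$$
The part $t\le\alpha$ of $L$ is closed in $M_\alpha\times[0,\alpha]$. Indeed, a point $(x,t)$ outside
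it has a neighborhood missing $L$, formed by the points $(x',t')$ with
$x'\notin M_{\lfloor t\rfloor}$ and $t'<\lfloor t\rfloor+1$. Give the parts $t<\alpha$ the induced
topologies and declare them open in $L$. Then $L$ is locally compact and Hausdorff, and $i$ is
exterior.

Let $X\in\LC^B$ and let $f=(g,\tau)\colon X\to L$ be a proper map under $B$. As $X$ is Lindel\"of,
$\tau$ is bounded by some $\alpha$, and properness of $f$ amounts to that of $g\colon X\to M_\alpha$.
Put $X_0=g^{-1}(K)$ and $X_1=g^{-1}(J_\alpha)$. By (b), $X_0\cup\{\infty\}$ and $X_1$ are closed in the
metrizable space $X^\infty$, and they cover it. Thus $X_1$ is a compact subset of $X\setminus B$, and
$X_0\cap X_1=g^{-1}(k_0)$.

Consider the function $\rho\colon L\to K$ given by $\rho(x,t)=x$ if $x\in K$ and $\rho(x,t)=k_0$
otherwise. Although $\rho$ need not be continuous, $\rho f$ is exterior, since it equals $g$ on $X_0$
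and is constant on $X_1$. The same applies to homotopies. As $\rho i$ is the identity, $i_*$ is
injective.

It remains to deform $f$ to $i\rho f$. Choose $\chi\colon X\to[0,\alpha+1]$ equal to $0$ on $B$ and to
$\alpha+1$ on $X_1$. First raise $\tau$ to $\max\{\tau,\chi\}$, linearly in the arc $[0,\alpha+1]$. Next
use (a) to deform $g|_{X_1}$ inside $J_{\alpha+1}$ to the constant $k_0$, relative to $X_0\cap X_1$, while
$g|_{X_0}$ stays fixed. The first coordinate is now $\rho f$, with values in $M_0$, so we can lower the
second coordinate to $0$. These three homotopies take values in $L$, are proper, and fix $B$.
\end{proof}

Together with Lemma \ref{brown} this gives, with no set-theoretic assumption:

\begin{corollary}
Let $H$ be as in Theorem \ref{exterior}, with values of non-measurable cardinality on finite complexes.
Then the restriction of $H$ to $\CW_f^B$ is represented by a locally compact Hausdorff space.
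\hfill$\square$
\end{corollary}

The restriction on cardinalities is explained by the following fact.

\begin{lemma}\label{group}
Let $\U$ be a $\kappa$-complete non-principal ultrafilter on a measurable cardinal $\kappa$. There is an
abelian group $G$ for which the diagonal $G\to G^\kappa/\U$ has no additive retraction.
\end{lemma}

\begin{proof}
Let $N$ be a reduced abelian $p$-group of cardinality $\kappa$ with $p^\kappa N\neq0$, for instance a
generalized Pr\"ufer group \cite[\S81]{Fu}. Write $N$ as an increasing union of subgroups $N_j$,
$j<\kappa$, of cardinality less than $\kappa$. These are reduced, so $p^\kappa N_j=0$. Hence the sum map
$\pi\colon E=\bigoplus_jN_j\to N$ does not split. Let $G=\ker\pi$ and let $s_j\colon N_j\to E$ be the
inclusions. For $x\in E$ the element $x-s_j\pi x$ of $G$ is defined for all large $j$. This gives a
homomorphism $E\to G^\kappa/\U$ extending the diagonal. A retraction of the diagonal would therefore retract
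$E$ onto $G$ and split $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $Y$ be an ordinary CW-complex of type $K(G,n)$ and of non-measurable cardinality. Let $K$ be the exterior
CW-complex obtained by identifying a vertex of $Y$ with $0\in\R_+$, so that $K^\infty=Y\cup[0,\infty]$.
Exterior maps $X\to K$ are the pointed maps $X^\infty\to K^\infty$ which send only $\infty$ to $\infty$.

Define $m\colon K^\infty\times[0,\infty]\to K^\infty$ by $m(y,s)=y$ for $y\in Y$ and $m(y,s)=\min\{y,s\}$ for
$y\in[0,\infty]$. By Lemma \ref{ray} there is a proper map $r\colon X\to\R_+$ under $B$. For any
$f\colon X^\infty\to K^\infty$ under $B^\infty$, the maps $m(f,r^\infty+s)$, $s\in[0,\infty]$, form a homotopy
under $B^\infty$ from an exterior map to $f$. This homotopy is exterior if $f$ is. Moreover,
$f\mapsto m(f,r^\infty)$ turns homotopies into exterior homotopies. Hence $[X,K]^B$ is the set of homotopy
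classes of maps $X^\infty\to K^\infty$ under $B^\infty$.

Since $B^\infty$ contracts to $\infty$, Borsuk's homotopy extension theorem identifies this with the set of
pointed homotopy classes. For a pointed compact Hausdorff space, pointed homotopy classes into a $K(G,n)$ form
reduced \v Cech cohomology \cite{Hu}. Thus
$$[X,K]^B\cong\check H^n(X^\infty,\infty;G)=H^n_c(X;G)$$
naturally in $X$, and Theorem \ref{realization} provides $L$.

For the second assertion take $\kappa$, $\U$ and $G$ as in Lemma \ref{group}, and suppose that $L$ represents
$H^n_c(-;G)$ on $\CW_f^B$, with $n\ge1$. As $H^*_c(B;G)=0$, we have natural bijections $[X,L]\cong H^n_c(X;G)$ on
$\CW_f^\emptyset$. Given a compact polyhedron $P$ and maps $f_j\colon P\to L$, $j<\kappa$, let
$f\colon P\to L^\infty$ be their pointwise limit along $\U$. There are at most $\cc<\kappa$ continuous real
functions on $P$. So for each continuous $\phi\colon L^\infty\to\R$, the functions $\phi f_j$ coincide for
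$\U$-almost all $j$, and then they coincide with $\phi f$. Therefore $f$ is continuous.

The open set $V=f^{-1}(L)$ of $P$ can be triangulated as an object of $\CW_f^\emptyset$, and $f|_V$ is proper. It
defines a class in $H^n_c(V;G)$, whose image in $H^n(P;G)$ we assign to the family $(f_j)$. This construction is
natural for maps $P'\to P$, because such a map restricts to a proper map over $V$. Applying it to $P\times I$ shows
that it depends only on the homotopy classes of the $f_j$. We obtain a natural function
$$H^n(P;G)^\kappa/\U\longrightarrow H^n(P;G)$$
which retracts the diagonal. For $P=S^n$ it is additive, by naturality for the two inclusions and the pinch map
$S^n\to S^n\vee S^n$. This contradicts Lemma \ref{group}.
\end{proof}

\begin{remark}
(i) In general $L$ cannot be second countable. Otherwise, for $G=\Z$ and $n=2$, there would be a universal class in
$H^2_c(L;\Z)$. Being a \v Cech class on the compact space $L^\infty$, it would come from a finite complex and be
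nilpotent. Yet it would pull back to a generator of $H^2(\mathbb{C}P^k;\Z)$ for every $k$.

(ii) For $n\ge1$, the $n$-th Brown--Grossman group of the above $K$ is $H^n_c$ of a string of $n$-spheres. This is
the direct sum of countably many copies of $G$, and the product in \cite[Thm.~3.4]{GGM} should be read as a direct
sum.
\end{remark}

\section{Brown representability in the proper category}

We begin with the positive part of Theorem \ref{main}. Let $H$ be a half-exact group-valued functor on $\Ho\CC$. For
a block complex $K$ put $\widehat H(K)=\varprojlim H(P)$, with $P$ ranging over the finite subcomplexes. An element
$u=(u_P)$ of this group defines a natural transformation $T_u\colon[-,K]^B\to H$.

We take all blocks from a fixed set of representatives of the pairs of $\CC$, of cardinality at most $\cc$. Two finite
block complexes are \emph{isomorphic} if there is an order preserving bijection of their index sets which matches
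blocks, carriers and attaching maps. The \emph{type} of a block $e$ of $K$ is the isomorphism class of
$K_{c(e)\cup\{e\}}$. There are at most $\cc$ possible types. Call $K$ \emph{thin} if its blocks, however many, have only
countably many types. A finite block complex is determined up to isomorphism by the list of the types of its blocks and
the positions of their carriers in that list. So a thin complex has only countably many isomorphism classes of finite
subcomplexes.

\begin{lemma}\label{extension}
Let $K$ be a thin block complex and $u\in\widehat H(K)$. Let $K'$ be obtained by attaching one more block $(D,A)$, with
carrier the finite subcomplex $P_0$, along $\varphi\colon A\to P_0$. If $x\in H(P_0\cup_\varphi D)$ restricts to
$u_{P_0}$, then some element of $\widehat H(K')$ extends both $u$ and $x$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ denote finite subcomplexes of $K$ containing $P_0$, and write $P'=P\cup_\varphi D$. The $P'$ are cofinal
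among the finite subcomplexes of $K'$. We need a point in the inverse limit of the sets
$$N_P=\{y\in H(P'):y|_P=u_P,\ y|_{P_0'}=x\}.$$
For $P\subset Q$, the Mayer--Vietoris axiom for $Q'=Q\cup_PP'$ shows that $N_Q\to N_P$ is onto. As $N_{P_0}=\{x\}$, all
these sets are non-empty.

Fix an admissible $r\colon P_0\to\R_+$ under $B$, and put $W=\R_+\cup_{r\varphi}D$. By Lemma \ref{ray}, and cellular
approximation if needed, $r$ has an admissible extension to $P$. It induces a map $q_P\colon P'\to W$ whose homotopy class
does not depend on the extension. Let
$$\Gamma=\ker\bigl(H(W)\to H(\R_+)\times H(P_0')\bigr),\qquad\Gamma_P=\Gamma\cap\ker q_P^*.$$
The Mayer--Vietoris axiom for $W=\R_+\cup_PP'$ gives
$$q_P^*(\Gamma)=\ker\bigl(H(P')\to H(P)\times H(P'_0)\bigr).$$
So $\Gamma$ acts transitively on $N_P$ by left multiplication, and every stabilizer is $\Gamma_P$. The maps $N_Q\to N_P$ are
equivariant, and $\Gamma_Q\subset\Gamma_P$.

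The subgroup $\Gamma_P$ depends only on the isomorphism class of $P$ and on the positions of the blocks of $P_0$ in $P$.
Since $K$ is thin, only countably many subgroups occur. Choose $P_1\subset P_2\subset\cdots$ such that each $\Gamma_P$ contains
some $\Gamma_{P_j}$, and choose compatible elements $y_j\in N_{P_j}$.

Given $P$, take $j$ with $\Gamma_{P_j}\subset\Gamma_P$, take $Q\supset P\cup P_j$, lift $y_j$ to $N_Q$, and let $y_P\in N_P$ be the
restriction of the lift. Two lifts differ by an element of $\Gamma_{P_j}$, which acts trivially on $N_P$. So $y_P$ does not depend on
the lift. As all restrictions are onto, it does not change when $Q$ or $j$ is increased. Thus the $y_P$ are well defined. They are
compatible, since any two of them can be computed with the same $j$, $Q$ and lift.
\end{proof}

\begin{proposition}\label{positive}
If $\cc=\aleph_1$, there are a block complex $K$ and $u\in\widehat H(K)$ such that $T_u$ is bijective on $\CC$, and
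$|K|\le\cc\cdot\sup\{|H(X)|:X\in\CC\}$.
\end{proposition}

\begin{proof}
List the possible types in a sequence indexed by $\xi<\omega_1$, each one occurring cofinally often. Let $R_\xi'$ be a finite block
complex representing the $\xi$-th type, and let $R_\xi$ be obtained by omitting its last block. We construct an increasing chain
$(K_\xi,u_\xi)$, starting with $K_0=B$ and taking unions at limit ordinals.

Given $(K_\xi,u_\xi)$, consider all pairs $(P,x)$ in which $P$ is a finite subcomplex of $K_\xi$ isomorphic to $R_\xi$ and
$x\in H(R'_\xi)$ restricts to $(u_\xi)_P$. For each of them attach a block of the $\xi$-th type with carrier $P$. Do this one block at a
time, in some well order, and call the result $K_{\xi+1}$. Every intermediate complex is thin, since only types of index at most $\xi$ have
been used. So Lemma \ref{extension} extends the class over each new block, with value $x$ on $P$ together with that block. At limit steps no
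choice is needed, since each finite subcomplex appears earlier. This defines $u_{\xi+1}$.

Let $(K,u)$ be the union of the chain. The bound on $|K|$ follows by induction. Suppose that $(D,A)$ is a pair, that $\varphi\colon A\to P$ is
an admissible map to a finite subcomplex of $K$, and that $y\in H(D)$ restricts to $\varphi^*u_P$. By the Mayer--Vietoris axiom some
$x\in H(P\cup_\varphi D)$ extends $u_P$ and $y$. The type of $P\cup_\varphi D$ is listed at a stage after $P$ has appeared. Hence $\varphi$
extends to a map $\psi\colon D\to K$ with $T_u[\psi]=y$.

Taking $(D,A)=(X,B)$ shows that $T_u$ is onto. If $T_u[f]=T_u[g]=z$, with $f$ and $g$ admissible, take $(D,A)=(IX,X\vee X)$, $\varphi=(f,g)$,
and let $y$ be the pullback of $z$ to $IX$. The finite wedge axiom gives $y|_A=\varphi^*u_P$, and $\psi$ is a homotopy from $f$ to $g$.
\end{proof}

We turn to the counterexample, and assume that $\cc\ge\aleph_2$. There is an independent family of $\cc$ subsets of $\N$
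\cite[Lemma 7.7]{Je}. So we can choose $a_\alpha\subset\N$, $\alpha<\omega_2$, with the following property. Writing
$$F(n)=\{\alpha\in F:n\in a_\alpha\}$$
for finite $F\subset\omega_2$, every subset of $F$ equals $F(n)$ for some $n$.

For a finite non-empty $T\subset\omega_2$, let $A_T$ be the abelian group with generators $v_\alpha$, $\alpha\in T$, and $w_{\alpha\beta}$,
$\alpha<\beta$ in $T$, subject to
$$2w_{\alpha\beta}=v_\alpha-v_\beta.$$
If $|T|=2$, then $A_T$ is free. If $T=\{\alpha<\beta<\gamma\}$, then
\begin{equation}\label{nococycle}
w_{\alpha\beta}+w_{\beta\gamma}\neq w_{\alpha\gamma}\quad\text{in }A_T,
\end{equation}
as is seen by sending each $v$ to $0$ and each $w$ to $1$ in $\Z/2$.

Consider the cohomology theories
$$h^k_\emptyset=H^k_c(-;\Z/2),\qquad h^k_T=H^{k+1}_c(-;A_T)\quad(T\neq\emptyset).$$
For $\emptyset\ne T\subset T'$, the evident homomorphism $A_T\to A_{T'}$ induces $h^*_T\to h^*_{T'}$. Define $h^*_\emptyset\to h^*_T$ as the
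integral Bockstein $\delta$ followed by the coefficient map $\Z\to A_T$, $1\mapsto v_\alpha$. Since $2\delta=0$, this is independent of
$\alpha\in T$, and it commutes with connecting homomorphisms with no regard to signs. We get a commutative diagram of cohomology theories
indexed by the finite subsets of $\omega_2$. Put
$$h^*=\varinjlim_F\ \prod_{n\in\N}h^*_{F(n)},$$
where $F$ ranges over those finite subsets. We call $F$ a \emph{stage} of the colimit.

Products and filtered colimits of abelian groups are exact. Hence $h^*$ satisfies proper homotopy invariance, exactness and strong excision on
closed pairs of locally compact Hausdorff spaces, and it vanishes on $\R_+$. In particular each $h^k$ is half-exact on $\CC$, for both choices of
$B$. For $X\in\CC$ the groups $h^k_T(X)$ are countable, so $|h^k(X)|\le\cc$.

\begin{proposition}\label{negative}
For $k\ge1$ there is no exterior space $K$ with a natural bijection $[-,K]^B\cong h^k$ on $\CW^B_f$.
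\end{proposition}

\begin{proof}
Since $h^k(X\sqcup B)=h^k(X)$, we may assume that $B=\emptyset$.

Let $M=S^k\cup_2e^{k+1}$ and let $q\colon M\to S^{k+1}$ collapse $S^k$. If $\iota$ generates $H^k(M;\Z/2)$, then $\delta\iota$ is the pullback
under $q$ of a generator of $H^{k+1}(S^{k+1};\Z)$. For finite $T\subset\omega_2$, let $P_T$ be the union along $M$ of copies of the mapping
cylinder of $q$, one for each $\alpha\in T$, with $P_\emptyset=M$. In the $\alpha$-th cylinder let $s_\alpha$ be the top cell of the terminal
sphere, and let $c_\alpha$ and $d_\alpha$ be the cells $e^k\times I$ and $e^{k+1}\times I$. With suitable orientations,
$$\partial c_\alpha=e^k,\qquad\partial d_\alpha=e^{k+1}-s_\alpha-2c_\alpha.$$
So the classes $t_{\alpha\beta}=[c_\beta-c_\alpha]$ satisfy, in $H_{k+1}(P_T;\Z)$ for any $T$ containing the indices involved,
\begin{equation}\label{cycles}
2t_{\alpha\beta}=[s_\alpha]-[s_\beta],\qquad t_{\alpha\beta}+t_{\beta\gamma}=t_{\alpha\gamma}.
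\end{equation}

Let $Z_F=\coprod_{n\in\N}P_{F(n)}\in\CW_f^\emptyset$. It is the union of the $Z_{\{\alpha\}}$, $\alpha\in F$, along
$Z_\emptyset=\N\times M$. We define $x_\emptyset\in h^k(Z_\emptyset)$ at stage $\emptyset$, and
$x_{\{\alpha\}}\in h^k(Z_{\{\alpha\}})$ at stage $\{\alpha\}$, by representatives whose $n$-th coordinate is supported on the $n$-th
component. If that component is $M$, the coordinate is $\iota$. If it is $P_{\{\alpha\}}$, the coordinate is the class in
$H^{k+1}(P_{\{\alpha\}};A_{\{\alpha\}})$ with value $v_\alpha$ on $[s_\alpha]$. By the description of $\delta\iota$, each $x_{\{\alpha\}}$
restricts to $x_\emptyset$.

Suppose that $K$ represents $h^k$. Choose a map $Z_\emptyset\to K$ representing $x_\emptyset$. By homotopy extension, each $x_{\{\alpha\}}$ is
represented by an extension of this map. Fix one for each $\alpha$. These extensions glue to maps $Z_F\to K$, and so give classes
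$x_F\in h^k(Z_F)$ which are compatible under restriction.

For each two-element set $p\subset\omega_2$, choose a stage $\Phi(p)\supset p$ and a representative $y_p$ of $x_p$ at that stage. Take
$\Phi(p)$ so large that, for both $\alpha\in p$, the restriction of $y_p$ to $Z_{\{\alpha\}}$ is the image of the above representative of
$x_{\{\alpha\}}$. We now apply Kuratowski's argument. Choose successively
\begin{itemize}
\item $\gamma\in\omega_2\setminus\omega_1$ outside all $\Phi(p)$ with $p\subset\omega_1$,
\item $\beta\in\omega_1\setminus\omega$ outside all $\Phi(\{j,\gamma\})$ with $j<\omega$,
\item $\alpha<\omega$ outside $\Phi(\{\beta,\gamma\})$.
\end{itemize}
Then $T=\{\alpha,\beta,\gamma\}$ satisfies $\Phi(p)\cap T=p$ for each of its two-element subsets $p$.

Take a stage $F$ containing these three sets $\Phi(p)$, at which $x_T$ has a representative $y$ restricting to the images of the three $y_p$.
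By independence there is an $n$ with $F(n)=T$. Then $\Phi(p)(n)=p$, and the $n$-th components of $Z_p$ and $Z_T$ are $P_p$ and $P_T$. Restrict
the $n$-th coordinates of $y_p$ and $y$ to these components and evaluate on homology. We obtain commutative squares
$$\begin{array}{ccc}
H_{k+1}(P_p;\Z)&\stackrel{\zeta_p}{\longrightarrow}&A_p\\
\downarrow&&\downarrow\\
H_{k+1}(P_T;\Z)&\stackrel{\zeta}{\longrightarrow}&A_T
\end{array}$$
in which $\zeta_p[s_\mu]=v_\mu$ for $\mu\in p$. For $p=\{\mu<\nu\}$, the first relation in (\ref{cycles}) gives
$2\zeta_p(t_{\mu\nu})=v_\mu-v_\nu$. As $A_p$ is torsion free, $\zeta_p(t_{\mu\nu})=w_{\mu\nu}$. Applying $\zeta$ to the second relation in
(\ref{cycles}) now yields $w_{\alpha\beta}+w_{\beta\gamma}=w_{\alpha\gamma}$, contrary to (\ref{nococycle}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Proposition \ref{positive} gives (ii) with $K$ a block complex, which is an exterior CW-complex when $\CC=\CW^B_f$. If the values of
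the functor have non-measurable cardinality, then so has $K$, and Theorem \ref{realization} gives (iii). If (i) fails, then $\cc\ge\aleph_2$, and
by Proposition \ref{negative} the theory $h^*$ violates both (ii) and (iii), since $\CW_f^B\subset\CC$.
\end{proof}

\begin{remark}
The countability assumption on the spaces of $\CC$ cannot be dropped. A set of cardinality $\aleph_1$ has an independent family of $\aleph_2$
subsets \cite[Lemma 7.7]{Je}. Using it in place of $\N$, the same construction and proof give, in ZFC, a cohomology theory which is not
representable on finite dimensional locally finite complexes with at most $\aleph_1$ cells.
\end{remark}

\end{document}
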